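\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\title{Equivariant formality for flat bundles over nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\rk}{rk}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\maketitle

\begin{abstract}
Let $\Sigma$ be a closed nonorientable surface. Baird proved that conjugation on $\Hom(\pi_1(\Sigma),G)$ is equivariantly formal for $G=SU(2)$ and $SU(3)$, and conjectured the same for every compact connected $G$. We decide the conjecture for all simply connected groups and all unitary groups, on every surface. When $\Sigma$ has negative Euler characteristic, it holds for such a group exactly when all simple factors have rank at most two. On the Klein bottle there are exactly three further simply connected simple examples: $SU(4)$, $Spin(7)$ and $Spin(8)$. For $Sp(2)$ and $G_2$ we obtain the Betti numbers and the equivariant cohomology ring in every genus.
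\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group and let $\Sigma_n$ be the connected sum of $n+1$ real projective planes. The \textbf{moduli stack of flat $G$-bundles over $\Sigma_n$} is the quotient stack of $\Hom(\pi_1(\Sigma_n),G)$ by conjugation, so its rational cohomology is $H_G^*(\Hom(\pi_1(\Sigma_n),G))$. The action is \textbf{equivariantly formal} if this is a free $H^*(BG)$-module. In that case the ring embeds in the equivariant cohomology of the fixed points of a maximal torus.

Over an orientable surface, Atiyah and Bott \cite{AB} computed the Betti numbers of the moduli stack by showing that the Yang--Mills functional is equivariantly perfect. Rationally, this fails over $\Sigma_n$. Baird \cite{B1} computed the cohomology for $G=SU(2)$ by proving equivariant formality instead, and he conjectured that formality holds for all $G$ (see \cite{B2,B3}).

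The conjecture is true for $n=0$ \cite{B2}. Ho and Liu \cite{HL} predicted the equivariant Poincar\'e series for $U(3)$ and $SU(3)$. Baird confirmed their prediction and proved formality for $SU(3)$ \cite{B3,B4}. In \cite{B4} he also proposed Betti numbers for some other groups, and showed that formality can fail in a wider class of varieties attached to punctured surfaces. An early version of that paper claimed a counterexample for $SU(5)$ on the Klein bottle, but the claim rested on a computer calculation and was withdrawn. As far as we know, for closed surfaces with $n\ge1$ the conjecture has not been decided for any simply connected simple group other than $SU(2)$ and $SU(3)$.

\subsection{Summary of results}

Fix a maximal torus $T\subset G$. Following \cite{B1}, put $\Box(g_0,\dots,g_n)=g_0^2\cdots g_n^2$ and
$$X_n(c)=X_n^G(c):=\Box^{-1}(c)\subset G^{n+1},\qquad c\in T.$$
The centralizer $G_c$ acts on $X_n(c)$, and $X_n(1)=\Hom(\pi_1(\Sigma_n),G)$.

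\begin{thm}\label{main}
Let $G$ be compact and simply connected.
\begin{itemize}
\item[(a)] For $n\geq 2$, the space $\Hom(\pi_1(\Sigma_n),G)$ is equivariantly formal if and only if every simple factor of $G$ is one of $SU(2)$, $SU(3)$, $Sp(2)$, $G_2$.
\item[(b)] For the Klein bottle $\Sigma_1$, it is equivariantly formal if and only if every simple factor is one of these four groups or one of $SU(4)$, $Spin(7)$, $Spin(8)$.
\end{itemize}
\end{thm}

In rank two we prove more, since our induction needs all values of $c$ at once.

\begin{thm}\label{ranktwo}
Let $G$ be $SU(3)$, $Sp(2)$ or $G_2$. For every $n\ge0$ and every $c\in T$, the space $X_n(c)$ is equivariantly formal. Restriction to the $T$-fixed points identifies $H^*_{G_c}(X_n(c))$ with the explicit ring $N_n(c)^{W_c}$ of \S\ref{loc}. For $G_2$,
$$P_t(X_n(1))=(1+t^3)^n(1+t^{11})^n+(1+t^4+t^8)(t^3+t^4)^{2n}.$$
For $Sp(2)$ and $k\in\{0,1\}$,
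\begin{multline*}
P_t(X_n((-1)^{n+k}))=(1+t^3)^n(1+t^7)^n+t^{4k}(1+t^3)^n(t^3+t^4)^n\\
+t^{2k}(1+t^4)(t+t^2)^n(t^3+t^4)^n.
\end{multline*}
\end{thm}

\begin{thm}\label{general}
Let $G$ be compact and connected.
\begin{itemize}
\item[(a)] If all simple factors of $G$ have rank at most two, then $X_n(c)$ is $T$-equivariantly formal for all $n$ and $c$.
\item[(b)] If $n\ge2$ and $G$ has a simple factor of rank at least three that is not isomorphic to $SO(7)$, then $X_n(c)$ is not equivariantly formal for any central $c$.
\item[(c)] For $n\geq1$, the space $\Hom(\pi_1(\Sigma_n),U(k))$ is equivariantly formal if and only if $k\le3$.
\end{itemize}
\end{thm}

Here a simple factor is a connected normal subgroup with simple Lie algebra. For $n\ge2$, the conjecture is thus decided for all compact connected groups apart from the case of $SO(7)$, which we leave open. We do not compute Betti numbers in the nonformal cases.

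The paper is organized as follows. In \S\ref{fixed} we express the double dual of the equivariant cohomology in terms of logarithmic differential forms. In \S\ref{three} we show that this module fails to be free in rank three, which gives all the negative results. In \S\ref{klein} we treat the Klein bottle. In \S\ref{two} we prove Theorem \ref{ranktwo} by induction on $n$. The Klein bottle supplies the step at $c=1$, and a Morse--Bott calculation at the walls of the alcove carries formality from there to every other $c$.

\emph{Notational conventions}: Cohomology has rational coefficients unless stated otherwise, and ``formal'' means equivariantly formal. We write $W$ for the Weyl group, $W_c$ for the stabilizer of $c$, and $S=H(BT)$, with linear forms in degree two. Weights are viewed both as linear forms and as characters of $T$. We identify $\lie g$ with $\lie g^*$ by an invariant metric. Poincar\'e series of spaces and modules are written $P_t$, and $H^i_{\lie m}$ is local cohomology at the ideal of elements of positive degree.

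\section{Fixed points and the localization map}\label{fixed}

\subsection{Changing the group}

Let $T\subset K\subset G$ with $K$ closed and connected, and let $X$ be a compact semialgebraic $K$-space. Then $H_K(X)=H_T(X)^{W_K}$ and $H_T(X)=S\otimes_{S^{W_K}}H_K(X)$. Formality for $K$, formality for $T$, and freeness of $H_K(X)$ over $S^W$ are equivalent, since each says that the module has depth $\rk G$. Borel's criterion \cite[IV.5.5]{Bo} states that
$$\dim H(X)\ge\dim H(X^T),$$
with equality exactly when $X$ is formal.

\begin{lem}\label{change}
\begin{itemize}
\item[(a)] A product of nonempty spaces, with the product group acting, is formal if and only if each factor is.
\item[(b)] If $X_n^G(c)$ is formal and $L$ is the centralizer of a subtorus $T'\subset T$, then $X_n^L(c)$ is formal.
\item[(c)] If $\tilde G\to G$ is a finite cover and $X_n^{\tilde G}(\tilde c)$ is formal for every lift $\tilde c$ of $c$, then $X_n^G(c)$ is formal.
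\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from Borel's criterion. So does (b), because $X_n^L(c)=X_n^G(c)^{T'}$ and $\dim H(X^T)\le\dim H(X^{T'})\le\dim H(X)$. For (c), let $\Gamma$ be the kernel of the cover. Then
\begin{equation}\label{cover}
X_n^G(c)=\Big(\coprod_{\tilde c}X_n^{\tilde G}(\tilde c)\Big)\Big/\Gamma^{n+1},
\end{equation}
so $H_T(X_n^G(c))$ is a direct summand of a free module.
\end{proof}

\subsection{The localization map in codimension one}\label{loc}

Let $\sqrt c=\{s\in T\mid s^2=c\}$, a torsor for the group $T_2=\sqrt1$. The map $(g_0,\dots,g_n)\mapsto(g_0\cdots g_n;g_1,\dots,g_n)$ identifies $X_n(c)^T$ with $\sqrt c\times T^n$. Hence
$$H_T(X_n(c)^T)=\bigoplus_{\chi:T_2\to\{\pm1\}}\ell_\chi(c)\otimes\Omega_n.$$
Here $\ell_\chi(c)$ is the line of functions on $\sqrt c$ that transform by $\chi$. The algebra $\Omega_n=S\otimes H(T^n)$ is generated by the linear forms $x$ and their copies $d_1x,\dots,d_nx$ in degree one. We extend each $d_j$ to a derivation on $S$.

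For a root $\alpha$, put $h_\alpha=\alpha^\vee(-1)\in T_2$. Consider the elements $\alpha^l\,(\prod_{j\in I}d_j\alpha)\,\omega$, where $\omega$ involves only linear forms fixed by the reflection $s_\alpha$. Let $F_\alpha^+\subset\Omega_n$ be the span of those with $l\ge|I|$, and let $F_\alpha^-$ be the span of those with $l+|I|\ge n$. Define
$$N_\chi=\bigcap_\alpha F_\alpha^{\chi(h_\alpha)},\qquad N_n(c)=\bigoplus_\chi\ell_\chi(c)\otimes N_\chi .$$
Each $N_\chi$ is a finite intersection of free submodules of full rank, so it is reflexive. The group $W_c$ preserves $N_n(c)$.

The next proposition is, in different language, the one-skeleton calculation of \cite{B4}. We derive the form we need from \cite{B1}.

\begin{prop}\label{hull}
Suppose $G_c$ is connected. Restriction to the fixed points gives a map
$$\phi_c:H_{G_c}(X_n(c))\to N_n(c)^{W_c}$$
whose kernel and cokernel are supported in codimension at least two. Its target is therefore the double dual of its source over $S^W$. In particular, if $X_n(c)$ is formal, then $\phi_c$ is an isomorphism and $N_n(c)^{W_c}$ is free.
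\end{prop}

\begin{proof}
Let $G_\alpha$ be the centralizer of the identity component of $\ker\alpha$. Put $N^\alpha=\bigoplus_\chi\ell_\chi(c)\otimes F_\alpha^{\chi(h_\alpha)}$. We claim that $H_T(X_n^{G_\alpha}(c))$ restricts isomorphically onto a submodule $J_\alpha\subset N^\alpha$. Moreover, $J_\alpha=N^\alpha$ if $\alpha(c)\ne1$, and the two modules have the same $s_\alpha$-invariants if $\alpha(c)=1$.

For $SU(2)$, it is shown in \cite[\S4.1, \S5]{B1} that restriction is injective, with image $F^+_\alpha\oplus F^-_\alpha$ for $c\ne(-1)^{n+1}$ and $F^+_\alpha\oplus\alpha F^-_\alpha$ for $c=(-1)^{n+1}$. In the latter case $s_\alpha$ acts on the nontrivial line $\ell_\chi(c)$ by $(-1)^{n+1}$. An invariant monomial in the second summand of $N^\alpha$ thus has $l+|I|\equiv n+1 \pmod 2$, and so lies in $\alpha F_\alpha^-$. This proves the claim for $SU(2)$, and hence for its product with a torus.

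Such a product covers $G_\alpha$, so we may apply (\ref{cover}). On the cohomology of the fixed points, $\Gamma^{n+1}$ acts through the product map to $\Gamma$, by translating square roots. Taking invariants gives the claim for $G_\alpha$.

By the localization theorem, $H_T(X_n(c))$ agrees with $H_T(X_n^{G_\alpha}(c))$ at the prime $(\alpha)$. At the remaining primes of height at most one it agrees with $H_T(X_n(c)^T)$. Thus $H_T(X_n(c))\to\bigcap_\alpha J_\alpha$ is an isomorphism in codimension one. By the claim, the $W_c$-invariant part of this intersection is $N_n(c)^{W_c}$.
\end{proof}

\subsection{Logarithmic forms}

Fix $\chi$, with stabilizer $W_\chi$. Call a root $\alpha$ \emph{even} if $\chi(h_\alpha)=1$ and \emph{odd} otherwise. Let $W_\chi^0$ be generated by the reflections in even roots. The formula
\begin{equation}\label{refl}
s_\alpha(s)=s\cdot\alpha^\vee(\alpha(s))^{-1},\qquad s\in T,
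\end{equation}
shows that $W_\chi^0\subset W_\chi$, and that $W_\chi^0$ acts trivially on $\ell_\chi(c)$ when $c$ is central. In particular, the even roots form a root system with Weyl group $W_\chi^0$.

Let $R=S^{W_\chi^0}$, a polynomial ring, and let $\delta$ be the product of the positive odd roots. An even reflection $s_\alpha$ sends $\delta$ to $\pm\delta$, and the sign is $+$ because $\alpha\nmid\delta$. So $\delta\in R$. Let
$$\E=\{\omega\in\delta^{-1}\Omega^1_R\mid d\delta\wedge\omega\in\Omega^2_R\}$$
be Saito's module of logarithmic $1$-forms \cite{Sa}. It is reflexive, and in codimension one it is generated by $\Omega^1_R$ and $d\delta/\delta$.

\begin{lem}\label{log}
Embed the $j$th copy of $\E$ using $d_j$. Then
$$N_\chi=S\otimes_R\delta^n\big(\textstyle\bigwedge_R(\E^{\oplus n})\big)^{**}.$$
\end{lem}

\begin{proof}
Both sides are reflexive, so it suffices to compare them at primes of height one. The Jacobian of $R\subset S$ is the product of the positive even roots. At an even root $\alpha$, the element $\delta$ is a unit, and $S\otimes\E$ is generated by $\alpha\,d\alpha$ and the $dx$ with $s_\alpha x=x$. This gives $F^+_\alpha$. At an odd root, $\delta/\alpha$ is a unit, and the generators are $d\alpha/\alpha$ and the same $dx$. This gives $F_\alpha^-$. At any other prime both sides equal $\Omega_n$.
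\end{proof}

\section{Failure of formality in rank three}\label{three}

\subsection{Three hypersurfaces}\label{hyper}

Let $G$ be $SU(4)$, $Spin(7)$ or $Sp(3)$, with standard coordinates $x_i$ on $\lie t$. We take $\chi$ to be the restriction of the weight $\lambda$ given below. In each case $W_\chi/W_\chi^0$ has order two, with generator $\sigma$, and $R=\Q[x,y,z]$. We give $\delta$ up to a scalar.

\emph{Type $A_3$.} Take $\lambda=x_1+x_2$. Then $W_\chi^0=S_2\times S_2$ and $\sigma=(13)(24)$. Write a point of $\lie t$ as $(\frac x2+p,\frac x2-p,-\frac x2+q,-\frac x2-q)$, so that $\delta=\prod(x\pm p\pm q)$. With $y=2p^2+2q^2-x^2$ and $z=p^2-q^2$,
$$\delta=z^2-x^2y,\qquad\sigma(x,y,z)=(-x,y,-z).$$

\emph{Type $B_3$.} Take $\lambda=\frac12(x_1+x_2+x_3)$. Then $W_\chi^0=S_3$ and $\sigma=-1$. In terms of elementary symmetric functions, $\delta=e_3(e_1e_2-e_3)$. With $x=e_1$, $y=e_2$ and $z=2e_3-e_1e_2$,
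$$\delta=z^2-x^2y^2,\qquad\sigma(x,y,z)=(-x,y,-z).$$

\emph{Type $C_3$.} Take $\lambda=x_1+x_2$. The positive even roots are $x_1\pm x_2$ and $2x_3$, and $\sigma$ changes the sign of $x_1$. With $x=x_3^2$, $y=x_1^2+x_2^2-x_3^2$ and $z=x_1x_2$,
$$\delta=z^3-xyz,\qquad\sigma(x,y,z)=(x,y,-z).$$

Put $Q=N_\chi^{W_\chi^0}=\delta^n(\bigwedge\E^{\oplus n})^{**}$.

\begin{lem}\label{notfree}
For $n\ge1$, the $S^W$-module $Q$ is not free. If $n\ge2$, or if $n=1$ and the type is $C_3$, then neither eigenspace of $\sigma$ on $Q$ is free.
\end{lem}

\begin{proof}
The functor $H^2_{\lie m}$ vanishes on free $S^W$-modules and can be computed over $R$. We show that $H^2_{\lie m}(Q)\ne0$, and that it contains both eigenvalues of $\sigma$ in the stated cases. For this purpose we may ignore twists by a character of $\sigma$.

Contraction with the Euler vector field splits $\E=R\,d\delta/\delta\oplus\E_0$. The dual of $\E_0$ is the module $D$ of derivations of $R$ that kill $\delta$. A reflexive $R$-module of rank two is isomorphic to its dual tensored with its determinant, so $\E_0\cong D$ up to a twist. Hence $Q$ has $D$ as a $\sigma$-stable summand for $n\geq1$. For $n\ge2$ it also has the summand $(\Sym^2D)^{**}\subset(D\otimes D)^{**}$.

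In all three cases the partial derivatives of $\delta$ have the form $\delta_x=ahy$ and $\delta_y=hx$, with $h\in R$ and $a\in\{1,2\}$. The derivations
$$\theta_1=x\partial_x-ay\partial_y,\qquad\theta_2=\delta_z\partial_x-\delta_x\partial_z,\qquad\theta_3=\delta_z\partial_y-\delta_y\partial_z$$
lie in $D$ and satisfy $\delta_z\theta_1-x\theta_2+ay\theta_3=0$. The fields $h\theta_1,\theta_2,\theta_3$ are the Koszul relations among the partial derivatives. They therefore generate $D$ wherever $d\delta\neq0$, which is everywhere outside codimension two.

Let $F$ be free on three symbols $\theta_i$, and let $\rho\in F$ be the relation above. The ideal $(x,y,\delta_z)$ has finite colength. So $F/R\rho$ is locally free away from the origin and has depth two there, and hence is reflexive. It maps to $D$ isomorphically in codimension one, so it equals $D$. We obtain resolutions
$$0\to R\xrightarrow{\rho}F\to D\to0,\qquad0\to F\xrightarrow{\rho}\Sym^2F\to\Sym^2D\to0.$$
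The second shows in the same way that $\Sym^2D$ is reflexive.

By the first resolution, $H^2_{\lie m}(D)$ is dual to $R/(x,y,\delta_z)\neq0$. In type $C_3$ this ring is $\Q[z]/(z^2)$, which contains both eigenvalues. By the second, $H^2_{\lie m}(\Sym^2D)$ is the kernel of $\rho$ on $H^3_{\lie m}(F)$. Since $\rho\in\lie mF$, this kernel contains the socle, which is a twist of $F/\lie mF$. In types $A_3$ and $B_3$ we have $\sigma\theta_1=\theta_1$ and $\sigma\theta_3=-\theta_3$, so both eigenvalues occur.
\end{proof}

\subsection{Consequences}

\begin{prop}\label{levi}
Let $L$ be compact and connected with root system $A_3$, $B_3$ or $C_3$, and let $c\in L$ be central. Suppose a character $\chi$ of $T_2$ has the same even roots as in \S\ref{hyper}. Then $X_n^L(c)$ is not formal for $n\ge2$. It is not formal for $n=1$ if the type is $C_3$ or if $\sigma\chi\ne\chi$.
\end{prop}

\begin{proof}
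The module $N_n(c)^W$ has the direct summand $(\ell_\chi(c)\otimes N_\chi)^{W_\chi}$. This equals $Q'\otimes\Omega_n(\lie z)$, where $\Omega_n(\lie z)$ is the algebra $\Omega_n$ for the central torus. Here $Q'=Q$ if $\sigma\chi\ne\chi$, and $Q'$ is an eigenspace of $\sigma$ on $Q$ otherwise. If $X_n^L(c)$ were formal, Proposition \ref{hull} would make $Q'$ free, contrary to Lemma \ref{notfree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(b)]
A connected Dynkin diagram with at least three nodes either is $B_3$ or contains $A_3$ or $C_3$. Let $L\supset T$ be the corresponding Levi subgroup. The simply connected cover of $[L,L]$ has a unique central involution. In types $A_3$ and $C_3$ the weight $\lambda$ is trivial on it. In type $B_3$ we have $[L,L]=Spin(7)$ by hypothesis. So in each case the character of \S\ref{hyper} descends to the subgroup of $T_2$ generated by the $h_\alpha$ for roots $\alpha$ of $L$. It then extends to $T_2$. Apply Proposition \ref{levi} and Lemma \ref{change}(b).
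\end{proof}

\begin{cor}\label{kleinneg}
The space $X_1(1)$ is not formal for $U(k)$ with $k\ge4$, nor for any simply connected simple group outside the list in Theorem \ref{main}(b).
\end{cor}

\begin{proof}
We use Proposition \ref{levi} and Lemma \ref{change}(b). For $U(k)$, take $L=U(4)\times U(1)^{k-4}$ and $\lambda=x_1+x_2$. Then $\sigma\chi\ne\chi$.

The diagram of a simple group outside the list contains $C_3$, $A_4$ or $B_4$. The first case is immediate. In the other two, take $L$ of type $A_3\subset A_4$ or $B_3\subset B_4$. Number its simple roots so that the fourth simple root $\beta$ is joined to $\alpha_1$. Let $\chi$ come from the fundamental weight $\lambda$ of $\alpha_2$ or of $\alpha_3$, respectively. Then $\lambda-\sigma\lambda$ is $\alpha_1+2\alpha_2+\alpha_3$ or $\alpha_1+2\alpha_2+3\alpha_3$. Its pairing with $\beta^\vee$ is $-1$, so $\chi$ and $\sigma\chi$ differ on $h_\beta$.
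\end{proof}

\section{The Klein bottle}\label{klein}

In this section and the next, $G$ is simply connected and simple, so centralizers of elements are connected. We identify the space of conjugacy classes with the closed alcove $\Delta$, regarded as a subset of $T$.

\subsection{A complex of differential forms}

Let $c$ be central. The substitution $a=g_0$, $b=g_0g_1$ gives
$$X_1(c)=\{(a,b)\mid aba^{-1}=cb^{-1}\}.$$
The map $b\mapsto cb^{-1}$ induces an affine involution of $\Delta$, whose fixed set is a simplex $\Delta'$. There is a single $w\in N_G(T)$ with $wbw^{-1}=cb^{-1}$ for all $b\in\Delta'$.

The centralizer of $b\in\Delta'$ depends only on the open face $x$ of $\Delta'$ containing $b$, and we denote it by $G_x$. It is normalized by $w$ and contains $w^2$. The class of $b$ defines a map $X_1(c)\to\Delta'$ with fibres $G\times_{G_x}wG_x$. These are glued by the inclusions $G_{x'}\subset G_x$, for $x$ a face of $x'$. So there is a spectral sequence converging to $H_G(X_1(c))$ whose first page is the complex
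$$C^p=\bigoplus_{\dim x=p}H_{G_x}(wG_x).$$
Its differential is the signed sum of the restriction maps.

The cohomology of twisted conjugation actions is computed in \cite{B5}. We need a form of the answer that is natural in the group. For a polynomial ring $O$, write $\Omega(O)$ for its algebra of differential forms, with $d$ of degree $-1$.

\begin{lem}\label{twist}
Let $O_x$ be the quotient of $H(BG_x)$ by the ideal generated by all $p-wp$. Then $H_{G_x}(wG_x)\cong\Omega_x:=\Omega(O_x)$, compatibly with restriction.
\end{lem}

\begin{proof}
Write $K=G_x$ and $\hat K=K\cup wK$. Choose polynomial generators $p_i,q_j$ of $H(BK)$ with $wp_i=p_i$ and $wq_j=-q_j$, so that $O_x=\Q[p_i]$. The Borel construction $M$ of $wK$ maps to the free loop space of $B\hat K$, which gives $ev:S^1\times M\to B\hat K$. For $p\in H(B\hat K)=H(BK)^w$, write $ev^*p=1\otimes p+[S^1]\otimes dp$. This defines a derivation $d$.

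An anti-invariant class lies in the cohomology of $B\hat K$ with sign coefficients. Its pullback vanishes, because that local system is nontrivial along $S^1$. So $ev^*$ kills products of two anti-invariant classes, and factors through $O_x$. We get a natural map $\Omega(O_x)\to H(M)$.

The fibration $K\to M\to BK$ is the pullback of the path fibration over $BK\times BK$ along $(1,w)$. The generators of $H(K)$ therefore transgress to $p_i-wp_i=0$ and $q_j-wq_j=2q_j$. Those of the first kind are the restrictions of the $dp_i$. Hence our map is an isomorphism.
\end{proof}

Call a face $x$ \emph{deficient} if $\dim x+\dim O_x<\rk G$.

\begin{lem}\label{depth}
The space $X_1(c)$ is formal if the following two conditions hold.
\begin{itemize}
\item[(i)] The complex $C$ is exact in positive degrees.
\item[(ii)] Each deficient face $x$ is a facet of a face $x'$, having no other deficient facet, such that $\Omega_x\to\Omega_{x'}$ is a split injection of $S^W$-modules.
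\end{itemize}
\end{lem}

\begin{proof}
By (i), $H_G(X_1(c))=H^0(C)$, and there is a spectral sequence $H^q_{\lie m}(C^p)\Rightarrow H^{p+q}_{\lie m}(H^0(C))$. The local cohomology of $\Omega_x$ is concentrated in degree $\dim O_x$. So only deficient faces contribute in total degree less than $\rk G$. By (ii), the first differential is injective on these terms. Thus $H^0(C)$ has depth $\rk G$ and is free.
\end{proof}

\subsection{The formal cases}

\begin{prop}\label{kleinpos}
The space $X_1(1)$ is formal for $G=SU(3)$, $SU(4)$, $Sp(2)$, $G_2$, $Spin(7)$ and $Spin(8)$. The space $X_1(-1)$ is formal for $Sp(2)$.
\end{prop}

\begin{proof}
We check the conditions of Lemma \ref{depth}. Let $\kappa$ be the two-term complex $\Omega(\Q[a])\to\Q$, whose differential is onto. Let $p\in S^W$ be the Killing form. In (ii), the map $O_x\to O_{x'}$ will always be an isomorphism or the inclusion of the invariants of a reflection. In the latter case $\Omega_x$ consists of the invariant forms, so the map splits.

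\emph{The groups $Sp(2)$, $G_2$, $Spin(7)$, $Spin(8)$, with $c=1$.} Here $\Delta'=\Delta$ and $w$ acts on $\lie t$ by $-1$. Faces correspond to proper subsets $J$ of the affine Dynkin diagram, and have dimension $\rk G-|J|$. The ring $O_J$ is generated by the basic invariants of $W_J$ of even polynomial degree.

The affine diagram is a star, with centre $\nu$ and with $\rk G$ mutually orthogonal leaves. The deficient faces are the sets $J=I\cup\{\nu\}$ of type $A_2$ or $A_3$. For these, $O_J\to O_I$ is an isomorphism or the inclusion of the symmetric polynomials in two variables, respectively. This gives (ii).

The sets $J$ not containing $\nu$ form a subcomplex $\kappa^{\otimes\rk G}$, which is exact in positive degrees. For $\nu\in J$, write
$$\Omega_J=\Omega(\Q[p])\oplus\Omega_J',\qquad\Omega'_J=\ker(\Omega_J\to\Omega_{\{\nu\}}).$$
In the quotient complex, the first summands form the cochain complex of a simplex with constant coefficients. The second summands vanish in types $A_1$ and $A_2$, so they occur only in $C^0$ and $C^1$. It remains to show that the differential between them is onto. In rank two the target is zero. For $Spin(7)$ it is $\Omega'_{B_2}$, and $O_{B_3}\to O_{B_2}$ is onto.

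For $Spin(8)$, the source has a copy of $\Omega'_{D_4}$ for each element of the centre $Z\cong\Z_2^2$. The target has a copy of $\Omega'_{A_3}$ for each of the six edges joining these vertices. Opposite edges differ by a central translation, so they give the same quotient of $\Omega'_{D_4}$. Call it $\Omega'_\gamma$, where $\gamma\in Z\setminus\{1\}$ is the ratio of the endpoints. Decomposing under the characters of $Z$, the differential becomes a sum of maps
$$\Omega'_{D_4}\to\bigoplus_{\psi(\gamma)=-1}\Omega'_\gamma,\qquad\psi\in\Hom(Z,\pm1).$$
For $\psi\neq1$ there are two terms on the right. By triality we may take them to be given by restriction to the planes $(u,u,v,\pm v)$. On each plane, $O_{A_3}=\Q[p,u^2v^2]$, and $\Omega'_\gamma$ is the ideal generated by $u^2v^2$ and $d(u^2v^2)$. Each of the two invariants
$$\tfrac18\big(\textstyle\sum x_i^2\big)^2-\tfrac14\sum x_i^4\pm x_1x_2x_3x_4$$
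restricts to $2u^2v^2$ on one plane and to zero on the other. This proves (i).

\emph{The group $SU(4)$.} Here $\Delta'$ is the triangle of matrices $\diag(z_1,z_2,\bar z_2,\bar z_1)$ with $0\le\arg z_2\le\arg z_1\le\pi$, and $w=(14)(23)$. The faces containing the vertex $\diag(-1,1,1,-1)$ form a subcomplex $\Omega(\Q[s])\otimes\kappa^{\otimes2}$, where $s=x_1+x_4$. The quotient is the surjection $\Omega(S^W)^{\oplus2}\to\Omega(\Q[p])$. The only deficient face is the edge from $1$ to $-1$. Its map to the interior is given by $\Q[s^2]\subset\Q[s]$.

\emph{The group $SU(3)$, and $Sp(2)$ with $c=-1$.} Here $\Delta'$ is a segment of matrices $\diag(z,1,\bar z)$, respectively $\diag(-\bar z,z)$, and $w$ is a reflection. One endpoint has centralizer $U(2)$. Together with the interior it forms the subcomplex $\Omega(\Q[s])\otimes\kappa$, where $s$ is a linear form fixed by $w$. This gives (i). For $SU(3)$ no face is deficient. For $Sp(2)$ the other endpoint is deficient. Its centralizer is $Sp(1)^2$, with $w$ exchanging the factors, and its map to the interior is given by $\Q[s^2]\subset\Q[s]$.
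\end{proof}

\section{Cohomology of $X_n(c)$ in rank two}\label{two}

Now let $G$ be $SU(3)$, $Sp(2)$ or $G_2$. Since $S^W$ has dimension two, the map $\phi_c$ of Proposition \ref{hull} has finite dimensional kernel and cokernel. We must show that both vanish.

\subsection{The modules $N_\chi$}\label{model}

For every $\chi$ one can write $R=\Q[u_1,u_2]$ so that $\delta$ is $1$, $u_1$ or $u_1u_2$. For $\chi=1$ the $u_i$ are the basic invariants of $W$, we have $\delta=1$, and we put $e_\chi=P_t(G)$. The other $W$-orbits of characters are as follows. For $G_2$, the letters $\alpha$ and $\beta$ denote the short and the long positive even root.
$$\begin{array}{c|c|c|c|c|c}
G&\chi&|W\chi|&u_1,\ u_2&\delta&e_\chi\\\hline
SU(3)&x_3&3&(x_1-x_3)(x_2-x_3),\ x_3&u_1&(t^3+t^4)(1+t)\\
Sp(2)&x_1&2&x_1,\ x_1^2-x_2^2&u_1u_2&(t+t^2)(t^3+t^4)\\
Sp(2)&x_1+x_2&1&x_1x_2,\ x_1^2+x_2^2&u_1&(t^3+t^4)(1+t^3)\\
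G_2&\ne1&3&\alpha^2-\beta^2,\ 9\alpha^2-\beta^2&u_1u_2&(t^3+t^4)^2
\end{array}$$
Thus $\E$ is free, with basis $du_i/u_i$ for $u_i\mid\delta$ and $du_i$ otherwise. Lemma \ref{log} gives
\begin{equation}\label{basis}
N_\chi=S\otimes E_\chi^{\otimes n},\qquad E_\chi=\bigotimes_{u_i\mid\delta}\langle u_i,du_i\rangle\otimes\bigotimes_{u_i\nmid\delta}\langle1,du_i\rangle,
\end{equation}
and $P_t(E_\chi)=e_\chi$. In particular, every $N_n(c)^{W_c}$ is free over $S^W$.

The group $W_\chi$ acts on $E_\chi$ by the same character $\epsilon_\chi$ by which it acts on $\delta$. This character is trivial except in the two $Sp(2)$ rows. For $Sp(2)$, multiplication by $r=\diag(i,i)$ identifies $\sqrt c$ with $\sqrt{-c}$, and one checks that
\begin{equation}\label{sign}
\chi(w(r)r^{-1})=\epsilon_\chi(w)\qquad\text{for }w\in W_\chi .
\end{equation}
So replacing $c$ by $-c$ twists the $W_\chi$-equivariant local system $\ell_\chi$ on $T$ by $\epsilon_\chi$.

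\subsection{Singular values of $\Box$}

Using right translations, and writing $k_i=g_0^2\cdots g_{i-1}^2$, we have
$$d\Box(\zeta)=\sum_i\Ad_{k_i}(1+\Ad_{g_i})\zeta_i.$$
By induction on $i$, a vector $\eta\in\lie g$ is orthogonal to the image of $d\Box$ if and only if
\begin{equation}\label{crit}
\Ad_{g_i}\eta=-\eta\qquad\text{for all }i.
\end{equation}
In fact the two systems of equations differ by an invertible triangular transformation depending smoothly on $g$.

\begin{lem}\label{sing}
If (\ref{crit}) holds and $c=\Box(g)$, then $\eta\in[\lie g_c,\lie g_c]$. In particular, regular elements of $G$ are regular values of $\Box$.
\end{lem}

\begin{proof}
Assume $\eta\ne0$. The element $c$ lies in the connected group $L=Z_G(\eta)$, so after conjugating we have $\eta\in\lie t$ and $c\in T$.

For $SU(3)$, since $\eta$ is conjugate to $-\eta$, it is a multiple of a coroot $\alpha^\vee$, and $L=T$. Each $g_i$ represents $s_\alpha$ and commutes with $g_i^2\in T$. By (\ref{refl}), $\alpha(g_i^2)=1$. So $\alpha(c)=1$.

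For the other two groups, let $w\in N_G(T)$ represent $-1$. All elements of $wT$ have the same square, which is therefore $W$-invariant and hence central. We have $g_i\in wL$. If $L=T$, then $c$ is central. Otherwise $L$ has roots $\pm\beta$, and $\eta$ is a multiple of $\alpha^\vee$ for a root $\alpha$ orthogonal to $\beta$. Then $\alpha$ extends to a character of $L$, which conjugation by $w$ inverts. Hence $\alpha(g_i^2)=\alpha(w^2)=1$, and again $\alpha(c)=1$.
\end{proof}

\subsection{Morse theory at a wall}\label{wall}

Let $n\ge1$, and let $c$ lie on an open edge of $\Delta$, with $\alpha(c)=1$. Put $\lie k=[\lie g_c,\lie g_c]\cong\lie{su}(2)$, $\xi=\alpha^\vee\in\lie k$ and $L=Z_G(\xi)$. Write $\dim G/L=2m$, so that $m=3,3,5$ for $SU(3)$, $Sp(2)$, $G_2$ respectively.

Let $B=\{\exp(y)c\}$, where $y$ runs over a small closed round ball in $\lie k$. All points of $B\setminus\{c\}$ are regular. By Lemma \ref{sing}, $\Box$ is transverse to $B$. So $Z=\Box^{-1}(B)$ is a compact $G_c$-manifold with boundary, of dimension $n\dim G+3$. Define $f:Z\to\R$ by $f=\langle\xi,y\rangle$. Let $c'\in T$ be the point of $B$ at which $\langle\xi,y\rangle$ is least.

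Shrinking $B$ does not change the homotopy type of $Z$, so $H_T(Z)=H_T(X_n(c))$. With $H=H_T(Z,X_n(c'))$, we get a long exact sequence
\begin{equation}\label{wallseq}
\dots\to H\to H_T(X_n(c))\to H_T(X_n(c'))\to\cdots.
\end{equation}

\begin{prop}\label{morse}
The module $H$ has no nonzero finite dimensional submodule, and
$$P_t(H)=t^{mn+1}(1+t)^n\,v(t)/(1-t^2).$$
For $SU(3)$, the polynomial $v$ is $0$ or $(1+t)^n$. For the other groups, $v=a(1+t^3)^n+b(t+t^2)^n$ with $a,b\in\{0,1\}$.
\end{prop}

\begin{proof}
By (\ref{crit}) and Lemma \ref{sing}, the critical set of $f$ is
$$Y=\{g\in X_n(c)\mid\Ad_{g_i}\xi=-\xi\text{ for all }i\}.$$

\emph{The critical set.} For $SU(3)$, the $g_i$ are antidiagonal matrices in $G_c=U(2)$, with entries $u_i,v_i$. The equation $\Box(g)=c$ prescribes $\prod u_iv_i$. So $Y$ is a torus of dimension $2n+1$, on which $T$ acts by translations through $\alpha$.

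For the other groups, $L=UL'$, where $U=\exp(\R\xi)$ and $L'\cong SU(2)$ has roots $\pm\beta$. Automorphisms of $L'$ are inner, so there is an element $j$ that centralizes $L'$ and has $\Ad_j\xi=-\xi$. Writing $g_i=ju_ib_i$ with $u_i\in U$ and $b_i\in L'$, we find $g_i^2=j^2b_i^2$. Put $c_0=j^{-2n-2}c$. If $c_0\notin L'$, then $Y$ is empty. Otherwise
\begin{equation}\label{Y}
Y=\big(U^{n+1}\times X_n^{L'}(c_0)\big)/(U\cap L')^{n+1}.
\end{equation}
Since $j^2$ is central in $L$, we have $\beta(c_0)=\beta(c)\ne1$. So $X_n^{L'}(c_0)$ is the regular fibre $X_n^r$ of \cite{B1}, a connected manifold of dimension $3n$. In all cases, $Y$ is empty or is a connected manifold of dimension $n\dim L+1$.

\emph{Nondegeneracy.} We use Lagrange multipliers. A critical point is a point $g\in Z$ together with a covector $\eta$ at $\Box(g)$ that satisfies (\ref{crit}) and restricts on $B$ to the differential of $\langle\xi,y\rangle$. Along $Y$ we have $\eta=\xi$. A null vector $\zeta$ of the Hessian extends to a solution $(\zeta,\dot\eta)$ of the linearized equations. Thus
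$$d\Box(\zeta)\in\lie k,\qquad[\zeta_i,\xi]=(1+\Ad_{g_i})\dot\eta,$$
and $\dot\eta\perp\lie k$ if $d\Box(\zeta)=0$.

Write $\dot\eta=[\gamma,\xi]+\eta'$ with $\gamma\in\lie l^\perp$ and $\eta'\in\lie l$. Put $\zeta_i'=\zeta_i-(1-\Ad_{g_i})\gamma$. Then $[\zeta_i',\xi]=(1+\Ad_{g_i})\eta'$. The left side lies in $\lie l^\perp$ and the right side in $\lie l$, so both vanish and $\zeta_i'\in\lie l$. Now
$$d\Box(\zeta)=(1-\Ad_c)\gamma+d\Box(\zeta').$$
The first term lies in $\lie l^\perp\cap\lie g_c^\perp$ and the second in $\lie l\cap\xi^\perp$. They are orthogonal to each other and to $\lie k$, so both vanish. Hence $\gamma\in\lie k\cap\lie l^\perp$ and $\dot\eta\perp\lie k$. It follows that $|[\gamma,\xi]|^2=\langle\dot\eta,[\gamma,\xi]\rangle=0$, so $\gamma=0$.

Therefore $\zeta$ lies in the kernel of $d\Box:\lie l^{n+1}\to\lie l$. By Lemma \ref{sing}, the cokernel of this map is $\lie l\cap\lie k=\R\xi$. So its kernel has dimension $n\dim L+1=\dim Y$, and $f$ is a Morse--Bott function.

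\emph{The index.} A representative of $s_\alpha$ acts on $Z$, preserves $Y$, and sends $f$ to $-f$. Since $Y$ is connected, the index is half the codimension, namely $mn+1$. The map $Z\to B$ is a fibre bundle away from $c$. Near $\partial Z$ we can therefore lift the vector field on $B$ pointing towards $c'$, which decreases $f$ and points inwards. Morse--Bott theory gives
$$H^*\cong H_T^{*-mn-1}(Y;\lie o),$$
where $\lie o$ is the orientation system of the negative bundle.

\emph{The twisted cohomology.} A nontrivial rank one local system on a torus is acyclic. So for $SU(3)$, the module $H_T(Y;\lie o)$ is zero or $H((S^1)^{2n})\otimes S/(\alpha)$, as required.

For the other groups, pull $\lie o$ back to the product in (\ref{Y}). We claim that the pullback is trivial or acyclic. For $n=1$ this holds because $X_1^r=S^2\times S^1$ \cite[\S4.1]{B1}. For $n\ge2$ it suffices to show that $H^1(X_n^r;\Z_2)=0$. Let $X^s_{n-1}\subset SU(2)^n$ be the singular fibre. In \cite[\S4.3]{B1}, Poincar\'e duality is used to obtain an exact sequence and isomorphisms
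\begin{gather*}
H_{3n-1}(X^s_{n-1})\to H^1(X_n^r)\to H^1(X^s_{n-1}),\\
H_{k}(X^s_{n-1})\cong H^{3n-k}(SU(2)^n,X^r_{n-1}).
\end{gather*}
The same arguments apply with $\Z_2$ coefficients. Since $X^r_{n-1}$ is connected of dimension $3n-3$, the last group vanishes for $k=1$ and $k=3n-1$. This proves the claim.

If the pullback is trivial, then $H_T(Y;\lie o)$ is an isotypic component, for the deck group, of
$$H(U^n)\otimes H_{T\cap L'}(X_n^r).$$
Here we used that $U$ acts on $U^{n+1}$ locally freely by translations. By \cite{B1}, the second factor is the sum of two free $\Q[\beta]$-modules, with generators counted by $(1+t^3)^n$ and $(t+t^2)^n$. Restriction to the fixed points shows that the deck group acts on each of them by a character. It acts trivially on $H(U^n)$. The proposition follows.
\end{proof}

We will not need to determine $\lie o$. It is enough to compare $v$ with the corresponding quantity for $N=N_n(c)\cong N_n(c')$.

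\begin{lem}\label{vbar}
We have $P_t(N)-(1+t^2)P_t(N^{s_\alpha})=t^{mn}(1+t)^n\,\bar v(t)/(1-t^2)$, where
$$\bar v=\begin{cases}
(1+t)^n&\text{for }SU(3),\\
(t+t^2)^n&\text{for }G_2,\text{ and for }Sp(2)\text{ with }\alpha\text{ short},\\
0\ \text{ or }\ (1+t^3)^n+(t+t^2)^n&\text{for }Sp(2)\text{ with }\alpha\text{ long}.
\end{cases}$$
\end{lem}

\begin{proof}
Use (\ref{basis}). If $\chi(h_\alpha)=1$, then $s_\alpha$ acts trivially on $\ell_\chi(c)\otimes E_\chi^{\otimes n}$, and $\chi$ contributes zero. Two characters remain. In the first two cases $s_\alpha$ exchanges them, and together they contribute $e_\chi^n/(1-t^2)$. For $Sp(2)$ with $\alpha$ short, these characters are $x_1$ and $x_2$.

In the last case we may take $\alpha=2x_1$. The two characters $x_1$ and $x_1+x_2$ are then fixed by $s_\alpha$. It acts on both spaces $\ell_\chi(c)\otimes E_\chi^{\otimes n}$ by $(-1)^nc_1$, where $c_1=\pm1$ is the first entry of $c$. Each character contributes zero if this sign is $+1$, and $e_\chi^n/(1-t^2)$ if it is $-1$.
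\end{proof}

\subsection{The fibre over the identity}

Let $\HH_n$ be the Leray sheaf, in $G$-equivariant cohomology, of the map $G^{n+1}\to\Delta$ induced by $\Box$. Its stalk at $c$ is $H_{G_c}(X_n(c))$. The modules $N_n(c)$ form a $W$-equivariant local system on $T$. Let $\NN_n$ be the invariant part of its direct image on $T/W=\Delta$. The maps $\phi_c$ assemble to a map of sheaves $\phi:\HH_n\to\NN_n$. Both are modules over the Leray sheaf $\mathcal S$ of $G\to\Delta$, whose stalks are $S^{W_c}$.

We will use the Leray spectral sequences of $G^{n+1}\to\Delta$ and, for $z$ central and $n\ge1$, of
$$X_n(z)\to\Delta,\qquad g\mapsto[g_0^{-2}].$$
Since $\Delta$ is a triangle, the only possible differential is $d_2:E_2^0\to E_2^2$.

\begin{lem}\label{degen}
In these spectral sequences, $d_2=0$ whenever $E_2^2$ is free over $S^W$.
\end{lem}

\begin{proof}
Tensor with the fraction field of $S^W$. By localization, the spectral sequence becomes the $W$-invariant part of that of the $T$-fixed set over $T$. Each component of the fixed set is a torus mapping onto $T$ by an affine map. Such a map is a product projection followed by a finite cover, so its spectral sequence degenerates. Thus the image of $d_2$ is torsion.
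\end{proof}

The next step adds one projective plane by convolution. For $SU(2)$, convolution of sheaves is used to compute these cohomology groups in \cite{V}.

\begin{prop}\label{centre}
Let $n\geq1$. If $X_{n-1}(c)$ is formal for all $c$, then $X_n(1)$ is formal.
\end{prop}

\begin{proof}
First, $X_0(c)$ is a finite union of homogeneous spaces of $G_c$ with stabilizers of maximal rank. Its cohomology is even, so it is formal, as in \cite{B2}. Hence $\HH_0=\NN_0$, and by hypothesis $\HH_{n-1}=\NN_{n-1}$.

The fibre of $X_n(z)\to\Delta$ over $c$ is $G\times_{G_c}(X_0(c^{-1})\times X_{n-1}(cz))$. By the K\"unneth theorem, the Leray sheaf is
$$\mathcal L_{n,z}=\iota^*\NN_0\otimes_{\mathcal S}z^*\NN_{n-1},$$
where $\iota$ is inversion and $z$ denotes translation. Take $z=(-1)^{n-1}$ for $Sp(2)$ and $z=1$ otherwise. By (\ref{basis}) and (\ref{sign}), $\NN_{n-1}$ is a sum of shifted direct summands of $z^*\NN_0$. So $\mathcal L_{n,1}$ is a sum of shifted direct summands of $\mathcal L_{1,z}$.

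Consider $E_2^p=H^p(\Delta;\mathcal L_{1,z})$. The stalks lie in even degrees, so $d_2=0$. Thus $E_2^1=H_G^{odd}(X_1(z))$, and there is an exact sequence
$$0\to E_2^2\to H_G^{even}(X_1(z))\to E_2^0\to0.$$
The sheaf is constant on open faces and has free stalks. So $E_2^0$ is the kernel of a map between finitely generated free modules. It is therefore free, because $S^W$ has global dimension two. By Proposition \ref{kleinpos}, $E_2^1$ and $E_2^2$ are free as well.

It follows that every $H^p(\Delta;\mathcal L_{n,1})$ is free. By Lemma \ref{degen}, $H_G(X_n(1))$ is an iterated extension of these modules, and so is free.
\end{proof}

\subsection{The remaining fibres}

Let $M$ be a finitely generated graded $S^W$-module. Suppose that the map to its double dual $\bar M$ has finite dimensional kernel $\tor M$ and finite dimensional cokernel. Define the \emph{defect}
$$d(M)=P_t(\tor M)+tP_t(\cok(M\to\bar M)).$$
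It has nonnegative coefficients, and it vanishes exactly when $M$ is free.

\begin{lem}\label{defect}
Let $\dots\to H\to M'\xrightarrow{\psi}M\to\cdots$ be a long exact sequence whose connecting map $M\to H$ has degree one. Suppose that $M$ and $M'$ are as above and that $\psi(\tor M')=\tor M$. Then
$$d(M')-d(M)=P_t(H)-(1+t)P_t(\ker\psi/\tor\ker\psi)-t\big(P_t(\bar M)-P_t(\bar M')\big).$$
\end{lem}

\begin{proof}
Combine the identities
\begin{align*}
d(M)&=(1+t)P_t(\tor M)+t\big(P_t(\bar M)-P_t(M)\big),\\
P_t(H)&=(1+t)P_t(\ker\psi)+t\big(P_t(M)-P_t(M')\big),\\
P_t(\tor\ker\psi)&=P_t(\tor M')-P_t(\tor M),
\end{align*}
using the first for both $M$ and $M'$.
\end{proof}

\begin{prop}\label{spread}
Let $n\ge1$. If $X_n(1)$ is formal, then $X_n(c)$ is formal for all $c$.
\end{prop}

\begin{proof}
Write $M_c=H_{G_c}(X_n(c))$ and $d_c=d(M_c)$. By Lemma \ref{sing}, $d_c$ takes the same value $d_{reg}$ at all regular $c$.

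\emph{Step 1: a relation at each wall.} Let $c$ lie on an open edge, and let $\psi:H_T(X_n(c))\to H_T(X_n(c'))$ be the map in (\ref{wallseq}). By localization, $\psi$ is an isomorphism over the fraction field, so its kernel is torsion. By Proposition \ref{morse}, a torsion element of the target maps to zero in $H$. It therefore has a preimage, which is necessarily torsion. So Lemma \ref{defect} applies.

As an $S^W$-module, $H_T(X_n(c))$ is the sum of two copies of $M_c$, one of them shifted by two. With Lemma \ref{vbar} we obtain
\begin{equation}\label{rel1}
(1+t^2)d_c-d_{reg}=\varepsilon_c:=t^{mn+1}(1+t)^n\,\frac{v-\bar v}{1-t^2}.
\end{equation}
The left side is a polynomial, so $v(1)=\bar v(1)$. Comparing the two lists of possibilities, either $v=\bar v$ or $v-\bar v=(1+t^3)^n-(t+t^2)^n$. The latter polynomial has constant term $1$ and is divisible by $(1-t)^2$. Hence $\varepsilon_c(1)=0$, and $\varepsilon_c$ is either zero or has positive lowest coefficient.

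\emph{Step 2: a relation at the identity.} Embed $G$ in a unitary group, and let $V=\{g\mid\|\Box(g)-1\|^2\le r\}$ for small $r>0$. This is a compact orientable manifold with boundary, and $X_n(1)\subset V$ is a homotopy equivalence \cite{Du}. By Lefschetz duality and the hypothesis,
$$\dim H(\partial V)\le2\dim H(V)=2\dim H(X_n(1)^T).$$
Since $(\partial V)^T\cong S^1\times X_n(1)^T$, Borel's criterion shows that $H_G(\partial V)$ is free.

The image of $\partial V$ in $\Delta$ is an arc whose endpoints $c_1,c_2$ lie on the two edges at $1$. Let $c$ be an interior point of the arc. The Mayer--Vietoris sequence reads
$$\dots\to H_G(\partial V)\to M_{c_1}\oplus M_{c_2}\xrightarrow{\psi}M_c\to\cdots.$$
On double duals, $\psi$ becomes the difference map $\bar\psi:N^{s_1}\oplus N^{s_2}\to N$, where $N=N_n(1)$ and $s_1,s_2$ are the simple reflections. Its kernel is $N^W$. Its image is an $S^W$-direct summand of $N$, because $\Q W$ is semisimple. So $\cok\bar\psi$ is free.

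The isomorphism $H_G(V)\cong N^W$ factors through $H_G(\partial V)\to\ker\psi\to\ker\bar\psi$. This has three consequences.
\begin{itemize}
\item We have $\ker\psi/\tor\ker\psi=N^W$.
\item The map $\psi$ is onto on torsion. Indeed, a torsion element of $M_c$ maps to zero in the free module $H_G(\partial V)$, so it has a preimage. That preimage maps into $\ker\bar\psi$, and becomes torsion after we subtract a suitable element of $\ker\psi$.
\item The kernel of $H_G(\partial V)\to N^W$ is free. It contains $\cok\psi$, shifted by one, with finite codimension. Taking double duals identifies it with $\cok\bar\psi$, shifted by one.
\end{itemize}
Thus $P_t(H_G(\partial V))=P_t(N^W)+tP_t(\cok\bar\psi)$, and the right side of the formula in Lemma \ref{defect} vanishes. We conclude that
\begin{equation}\label{rel2}
d_{c_1}+d_{c_2}=d_{reg}.
\end{equation}

\emph{Step 3: the interior and the edges.} Relations (\ref{rel1}) and (\ref{rel2}) give
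$$(t^2-1)d_{reg}=\varepsilon_{c_1}+\varepsilon_{c_2}.$$
If $d_{reg}\ne0$, the left side has negative lowest coefficient, which Step 1 excludes. So $d_{reg}=0$. For any $c$ on an open edge, setting $t=1$ in (\ref{rel1}) now gives $d_c(1)=0$. Hence $d_c=0$.

\emph{Step 4: the vertices.} The kernel and cokernel of $\phi:\HH_n\to\NN_n$ are now supported at the vertices. Let $K$ and $K'$ be their spaces of sections. There is an exact sequence
$$0\to K\to H^0(\HH_n)\to H^0(\NN_n)\to K'\to H^1(\HH_n)\to H^1(\NN_n)\to0,$$
and $H^2(\HH_n)=H^2(\NN_n)$.

For $\chi\ne1$ the local system $\ell_\chi$ on $T$ is acyclic. By (\ref{basis}) and Solomon's theorem \cite{So} that $(\Omega_S^p)^W=\Omega^p_{S^W}$, we get
$$H^p(\NN_n)=(H^p(T)\otimes S)^W\otimes E_1^{\otimes n}=\Omega^p_{S^W}\otimes E_1^{\otimes n}.$$
These modules are free. Since $H_G(G^{n+1})=S^W\otimes E_1^{\otimes(n+1)}$, they satisfy
$$\sum_pt^pP_t(H^p(\NN_n))=P_t(H_G(G^{n+1})).$$
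Classes pulled back from the last $n$ factors of $G^{n+1}$ restrict onto $H^0(\NN_n)$. So $H^0(\HH_n)\to H^0(\NN_n)$ is surjective. By Lemma \ref{degen}, the spectral sequence of $G^{n+1}\to\Delta$ degenerates, so the last display also holds with $\HH_n$ in place of $\NN_n$. Subtracting gives $P_t(K)+tP_t(K')=0$. Thus $\phi$ is an isomorphism at the vertices too.
\end{proof}

\subsection{Betti numbers and proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
We saw in the proof of Proposition \ref{centre} that every $X_0(c)$ is formal. Propositions \ref{centre} and \ref{spread} give formality for all $n$ by induction, and Proposition \ref{hull} identifies the ring. For central $c$, (\ref{basis}) gives
$$H_G(X_n(c))=\bigoplus_{\chi\bmod W}(\ell_\chi(c)\otimes\epsilon_\chi^n\otimes S)^{W_\chi}\otimes E_\chi^{\otimes n}.$$
To obtain $P_t(X_n(c))$ we divide by $P_t(S^W)$. The trivial character contributes $P_t(G)^n$. For $G_2$, the other orbit has $P_t(S^{W_\chi})/P_t(S^W)=1+t^4+t^8$.

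For $Sp(2)$ and $c=(-1)^{n+k}$, (\ref{sign}) gives $\ell_\chi(c)\otimes\epsilon_\chi^n=\epsilon_\chi^k$. The two modules of invariants are $x_1^k\,\Q[x_1^2,x_2^2]$ and $(x_1x_2)^kS^W$. They give the factors $t^{2k}(1+t^4)$ and $t^{4k}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
A compact connected group is finitely covered by a product of a torus and simply connected simple groups. So Theorem \ref{general}(a) follows from Theorem \ref{ranktwo}, the $SU(2)$ case \cite{B1}, and Lemma \ref{change}. Part (b) was proved in \S\ref{three}. Part (c) follows from (a), (b) and Corollary \ref{kleinneg}.

Theorem \ref{main}(a) is a special case of Theorem \ref{general}. For Theorem \ref{main}(b), Lemma \ref{change}(a) reduces us to simple groups. These are covered by \cite{B1}, Proposition \ref{kleinpos} and Corollary \ref{kleinneg}.
\end{proof}

\begin{rmk}
For regular $c$ in rank two, (\ref{basis}) shows that the $\chi$-component of $H_T(X_n(c))$ is the $n$th tensor power over $S$ of the $\chi$-component of $H_T(X_1(c))$. In particular $P_t(X_n(c))=\sum_\chi e_\chi^n$. This extends to rank two the factorization theorem of \cite{B1}, which reduces the $SU(2)$ case to the Klein bottle.
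\end{rmk}

\end{document}
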